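\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\AA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
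\DeclareMathOperator{\lm}{lm}

\begin{document}
\title{Local Reductive Quotients Need Not Be Global Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic zero, a variety with finite quotient singularities is the coarse space of a smooth stack, and is the quotient of a smooth variety by a linear algebraic group. We show that both statements fail for reductive quotient singularities. The hypersurface $a^2-tb^2=(x^3-ty^3)^6$ in $\AA^4\times\GG_m$ has a finite \'etale cover which is a GIT quotient of a smooth affine variety, yet it is not the good moduli space of any smooth Artin stack, even Zariski locally. There are projective examples in every dimension at least $4$.

The proof rests on a local theorem: a certain three-dimensional ring of invariants has an automorphism which lifts to none of its presentations as a ring of invariants.
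\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the passage from local to global quotient presentations. Let $k$ be an algebraically closed field of characteristic zero. A variety over $k$ has \emph{reductive quotient singularities} if it is \'etale locally of the form $U\git G$, where $U$ is a smooth affine variety and $G$ is a reductive group, possibly disconnected. GIT quotients of smooth varieties have such singularities. By the slice theorem of Alper, Hall and Rydh \cite{AHR}, so do good moduli spaces of smooth Artin stacks. It is natural to ask for a converse.

\begin{question}\label{q:main}
Let $X$ be a quasi-projective variety with reductive quotient singularities. Is $X$ a good quotient of a smooth variety by a reductive group? Is it at least the good moduli space of a smooth Artin stack?
\end{question}

If the local groups are finite, both answers are ``yes'', by theorems of Vistoli \cite[2.8, 2.9]{Vis} and of Edidin, Hassett, Kresch and Vistoli \cite[Corollary 2.20]{EHKV}. We show that in general both answers are ``no'', and that they remain ``no'' after Zariski localization.

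\begin{theorem}\label{thm:main}
\
\begin{enumerate}
\item The fourfold
\[
X=\{a^2-tb^2=(x^3-ty^3)^6\}\subseteq\AA^4\times\GG_m
\]
has a finite \'etale cover which is the quotient of a smooth affine variety by a reductive group. No Zariski open subset of $X$ meeting the curve $a=b=x=y=0$ is the good moduli space of a smooth Artin stack.
\item For every $n\geq4$, there is a projective variety of dimension $n$ which is not the good moduli space of a smooth Artin stack, but which has a finite \'etale cover that is a GIT quotient of a smooth projective variety.
\end{enumerate}
\end{theorem}

\begin{remark}[The statement without stacks]
If $W$ is a good quotient of a smooth variety $U$ by a reductive group $G$, then $W$ is the good moduli space of $[U/G]$. So the varieties in Theorem \ref{thm:main} are not good quotients of smooth varieties by reductive groups. In particular, the property of being such a quotient is not \'etale local.
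\end{remark}

\begin{remark}[The stacks allowed]
Our Artin stacks are of finite type and quasi-separated, with affine stabilizers. We assume nothing else. The stack need not be a quotient stack, its generic stabilizer may be non-trivial, and it may have stabilizers along divisors.
\end{remark}

The examples are twisted families of the threefold
\[
Y=\{ab=(x^3-y^3)^6\}\subseteq\AA^4.
\]
This is the quotient of the space of $2\times4$ matrices by the product of $SL_2$ with a diagonalizable group (Lemma \ref{lem:Y}). Fix a primitive cube root of unity $\zeta$, and let $\sigma$ be the automorphism $(a,b,x,y)\mapsto(b,a,x,\zeta y)$ of $Y$. It interchanges the two components of the tangent cone at the origin, and it cyclically permutes the three branches of the singular locus. We call any automorphism with these two properties \emph{twisting}.

\begin{theorem}\label{thm:local}
Let $G\subseteq GL(V)$ be a reductive group such that the completion of $k[V]^G$ at the origin is isomorphic to $\widehat\O_{Y,0}$. Then no element of the normalizer of $G$ in $GL(V)$ induces a twisting automorphism.
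\end{theorem}

The difficulty is that $G$ and $V$ are arbitrary. An automorphism which fails to lift to one presentation may well lift to a larger one, as we show by example in \S\ref{sec:ex}. Our proof uses no classification of groups or representations. We first control $G/G^0$ by pulling back a volume form from $Y$. We then treat $G^0$ by comparing leading monomials in a pencil of semi-invariants.

\bigskip
Several relatives of Question \ref{q:main} have been studied. Satriano extended Vistoli's theorem to quotients by finite linearly reductive group schemes \cite{Sat12}. With a view to resolving worse singularities by Artin stacks, he also proved that every toroidal embedding is canonically the good moduli space of a smooth stack \cite{Sat13}. Theorem \ref{thm:main} shows that these results do not extend to local groups with semisimple part $SL_2$.

Geraschenko and Satriano \cite{GS} study Fulton's question, in which the local and global groups are both required to be finite. We do not address that question here. They prove that being a quotient by a finite \emph{abelian} group is not an \'etale local property. Their example $\PP^2/A_5$ is still a global quotient, by a non-abelian group.

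For a \emph{fixed} representation $V$, Kuttler and Reichstein \cite{KR} and Schwarz \cite{Sch} study whether automorphisms of $V\git G$ preserve the Luna stratification or lift to $V$. Theorem \ref{thm:local} concerns all presentations at once. Its proof uses the theorems of Luna \cite{Luna} and Luna--Richardson \cite{LR}, and Springer's twisted Coxeter elements \cite{Spr}. Comparing degrees by pulling back a canonical form is an idea found in Knop's work \cite{Knop}.

\begin{remark}[Small dimensions]
Reductive quotient singularities are of klt type \cite{BGLM}, so they are finite quotient singularities outside a closed subset of codimension at least $3$ \cite[Proposition 9.3]{GKKP}. Hence Question \ref{q:main} has a positive answer for surfaces, and for threefolds after removing finitely many points. Thus $4$ is the smallest dimension in which it can fail along a curve, as it does in Theorem \ref{thm:main}(1). We do not know whether a threefold can fail at a single point.
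\end{remark}

\section{Answering Question \ref{q:main} negatively for twisted families}\label{sec:families}

In this section we deduce the following from Theorem \ref{thm:local}, which is proved independently in \S\ref{sec:local}.

\begin{theorem}\label{thm:family}
Let $B'\to B$ be an \'etale $\ZZ/6$-cover of smooth irreducible varieties. Let
\[
X_B=(Y\times B')/(\ZZ/6),
\]
where a generator acts on $Y$ by $\sigma$, and let $Z\subseteq X_B$ be the image of $\{0\}\times B'$. Then no Zariski open subset of $X_B$ meeting $Z$ is the good moduli space of a smooth Artin stack.
\end{theorem}

\subsection{Background on presentations}\label{subsec:presentations}

Let $R=\widehat\O_{Y,0}$, with maximal ideal $\m$. The tangent cone of $R$ is the union of the hyperplanes $a=0$ and $b=0$. The tangent cone of its reduced singular locus is the union of the three lines $a=b=x^3-y^3=0$. We call these five subspaces of the tangent space the \emph{marks}.

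Every ring automorphism of $R$ carrying $k$ onto itself permutes the marks, whether or not it is $k$-linear. It is \emph{twisting} if it interchanges the hyperplanes and acts on the lines by a $3$-cycle.

\begin{definition}
A \emph{presentation} is a reductive subgroup $G\subseteq GL(V)$ together with a $k$-isomorphism from $R$ to the completion of $k[V]^G$ at the origin. It is \emph{symmetric} if some element of the normalizer of $G$ in $GL(V)$ induces a twisting automorphism of $R$.
\end{definition}

Theorem \ref{thm:local} says that there is no symmetric presentation.

\begin{lemma}\label{lem:marks}
\
\begin{enumerate}
\item A $k$-automorphism of $R$ which is unipotent on $\m/\m^2$ fixes every mark.
\item In a symmetric presentation, the normalizer of $G$ contains a twisting element of finite order.
\end{enumerate}
\end{lemma}
\begin{proof}
A connected algebraic group which acts linearly on $\m/\m^2$ and permutes the marks must fix each of them. The powers of a unipotent operator have connected Zariski closure, which gives (1). It also follows that the twisting elements form a union of connected components of the normalizer. Every component of a linear algebraic group over $k$ contains an element of finite order \cite[Lemme 5.11]{BS}, which gives (2).
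\end{proof}

We also use the rigidity of reductive subgroups. If $\Omega\supseteq k$ is algebraically closed, then every reductive subgroup of $GL_N$ over $\Omega$ is conjugate to one defined over $k$; see \cite{Vin} or \cite[Theorem 10.3]{Mar}.

\subsection{Background on good moduli spaces}\label{subsec:gms}

Good moduli space morphisms are stable under base change \cite[Proposition 4.7]{Alp13}. Their local structure is as follows.

Let $\phi\colon\X\to U$ be a good moduli space, where $\X$ is smooth over an algebraically closed field $\Omega$ of characteristic zero. Let $o\in U$ be a closed point. There is a unique closed point of $\X$ over $o$, and its stabilizer $G$ is reductive \cite[Propositions 9.1 and 12.14]{Alp13}. Let $\I$ be the ideal of the corresponding closed substack $BG$, and let $V$ be the $G$-representation $(\I/\I^2)^\vee$.

The infinitesimal neighborhoods of $BG$ in $\X$ and in $[V/G]$ are compatibly isomorphic \cite[Theorem 1.2]{AHR}. The limit of their rings of global functions is $\widehat\O_{U,o}$ (see \cite{Alp12} and \cite[\S4]{AHR}). We obtain an isomorphism
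\begin{equation}\label{eq:formal}
\widehat\O_{U,o}\cong\prod_{n\geq0}(\sym^nV^\vee)^G.
\end{equation}
It carries the filtration by the ideals $\phi_*\I^n$ to the filtration by degree. On graded pieces it is the natural identification $\phi_*\I^n/\phi_*\I^{n+1}=(\sym^nV^\vee)^G$.

\subsection{Proof of Theorem \ref{thm:family} from Theorem \ref{thm:local}}

Suppose $U\subseteq X_B$ is open, meets $Z$, and is the good moduli space of a smooth stack $\X$. Let $K=k(B)$, and let $\Omega$ be an algebraic closure of $k(B')$. The generic fiber of $\X\to B$ is regular, hence smooth over $K$. So $\X_\Omega$ is smooth, with good moduli space $U_\Omega$. The latter is an open subset of $Y_\Omega$ containing the origin $o$.

Choose $\gamma\in\mathrm{Gal}(\Omega/K)$ restricting to a generator of the Galois group of $k(B')/K$. Then $\gamma$ acts semilinearly on $\X_\Omega$ and on $U_\Omega$, and fixes $o$. On $R_\Omega=\widehat\O_{Y_\Omega,o}$, it acts by $\gamma$ on coefficients and by $\sigma^{\pm1}$ on the coordinates. Hence it is twisting.

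Let $G$ and $V$ be as in \S\ref{subsec:gms}. The closed point over $o$ is unique, so $\gamma$ preserves the substack $BG$ and acts on its normal bundle. Since $BG$ has only one $\Omega$-point up to isomorphism, this action is given by a $\gamma$-semilinear bijection $\gamma_V\colon V\to V$ which normalizes the image of $G$. Replace $G$ by this image. Then \eqref{eq:formal} is a presentation over $\Omega$.

Both $\gamma$ and $\gamma_V$ act on $R_\Omega$. They preserve the filtration and have the same associated graded map. So $\gamma_V^{-1}\gamma$ is $\Omega$-linear and unipotent on $\m/\m^2$. By Lemma \ref{lem:marks}(1), $\gamma_V$ is twisting.

Choose a basis of $V$ in which $G$ is defined over $k$, and let $\gamma_0\colon V\to V$ apply $\gamma$ to the coordinates. Then $\gamma_0$ normalizes $G$. The ring $\Omega[V]^G$ is obtained by base change from the algebraically closed field $k$, so each of its marks is defined over $k$ and is fixed by $\gamma_0$. Therefore $\gamma_V\gamma_0^{-1}$ is a twisting element of the normalizer of $G$ in $GL(V)$. This contradicts Theorem \ref{thm:local}, applied over $\Omega$.\qed

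\section{Explicit construction of the counterexamples}\label{sec:explicit}

For $i=1,2,3$, put $w_i=\zeta^ix-\zeta^{2i}y$. Then
\[
w_1+w_2+w_3=0,\qquad w_1w_2w_3=x^3-y^3.
\]
Let $V_0$ be the space of $2\times4$ matrices, and let $G_0=SL_2\times D_0$. Here $SL_2$ acts by left multiplication, and
\[
D_0=\{(d_1,d_2,d_3,d_4)\in\GG_m^4\mid d_1d_2d_3d_4=1,\ d_4^{12}=1\}
\]
scales the columns.

\begin{lemma}\label{lem:Y}
We have $V_0\git G_0\cong Y$. Under this isomorphism, $\sigma$ preserves the grading of $k[V_0]^{G_0}$.
\end{lemma}
\begin{proof}
The $SL_2$-invariants are generated by the $2\times2$ minors
\[
(x_1,x_2,x_3)=(p_{14},p_{24},p_{34}),\qquad(y_1,y_2,y_3)=(p_{23},p_{31},p_{12}),
\]
with the single relation $\sum x_iy_i=0$. The group $D_0$ scales $x_i$ by $t_i=d_id_4$ and $y_i$ by $t_i^{-1}$. The triples which occur are exactly those with $(t_1t_2t_3)^6=1$.

The invariants of $D_0$ in the polynomial ring $k[x_i,y_i]$ are generated by $w_i=x_iy_i$, $a=(x_1x_2x_3)^6$ and $b=(y_1y_2y_3)^6$, with the single relation $ab=(w_1w_2w_3)^6$. Dividing by the invariant $\sum w_i$ gives $k[Y]$. Finally, $x$ and $y$ have degree $4$, and $a$ and $b$ have degree $36$.
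\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $B'\to B$ be the cover $t=r^6$ of $\GG_m$. The functions $(a+r^3b,\ a-r^3b,\ x,\ r^2y)$ identify the pullback of $X$ with
\[
Y\times\GG_m=(V_0\times\GG_m)\git G_0.
\]
A generator of the deck group acts on $Y$ by $\sigma$. So $X=X_B$, and Theorem \ref{thm:family} applies.

(2) Let $\overline Y=\mathrm{Proj}\,k[V_0\oplus k]^{G_0}$, where $G_0$ acts trivially on the summand $k$. This is a GIT quotient of $\PP(V_0\oplus k)$ which contains $Y$ as an open subset. By Lemma \ref{lem:Y}, $\sigma$ extends to it. Let $B'\to B$ be the product of $\PP^{n-4}$ with a cyclic isogeny of elliptic curves of degree $6$. The projective variety $(\overline Y\times B')/(\ZZ/6)$ has the \'etale cover $\overline Y\times B'$, which is a GIT quotient of $\PP(V_0\oplus k)\times B'$. It contains $X_B$ as an open subset, so by Theorem \ref{thm:family} it is not the good moduli space of a smooth Artin stack.
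\end{proof}

\section{Example: a reflection of the Pl\"ucker quadric}\label{sec:ex}

This section is not used in the proofs. It shows why one cannot prove Theorem \ref{thm:local} by inspecting $(G_0,V_0)$ alone.

Write the quadric cone $Q=V_0\git SL_2$ as $\{\det M=ab\}$, where $M$ is a $2\times2$ matrix. Transposing $M$ is a reflection, so it interchanges the two families of maximal linear subspaces of $Q$. The normalizer of $SL_2$ in $GL(V_0)$ is the connected group $GL_2\cdot GL_4$, which preserves each family. Thus the reflection does not lift to $V_0$.

Now let $V$ be the space of quadruples $(A_1,A_2,A_3,A_4)$ of $2\times2$ matrices. Let $SL_2^3$ act by
\[
(A_1g_1^{-1},\ g_1A_2g_2^{-1},\ g_2A_3g_3^{-1},\ g_3A_4),
\]
and let $\GG_m^2$ scale the four matrices by $(\lambda,\mu,\mu^{-1},\lambda^{-1})$. The invariants are generated by the entries of $M=A_1A_2A_3A_4$ and by $a=\det(A_1A_4)$ and $b=\det(A_2A_3)$. The quotient is again $Q$. This time the reflection lifts, to the map
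\[
(A_1,A_2,A_3,A_4)\mapsto(A_4^{\mathsf T},A_3^{\mathsf T},A_2^{\mathsf T},A_1^{\mathsf T}).
\]
The new presentation has positive-dimensional stabilizers over the divisors $a=0$ and $b=0$. The argument of the next section has to allow for such stabilizers over arbitrary divisors.

\section{Presentations of $Y$: proof of the local theorem}\label{sec:local}

We assume that a symmetric presentation exists, and we derive a contradiction.

\begin{notation}
Fix a symmetric presentation $G\subseteq GL(V)$ with $\dim V$ minimal. Using Lemma \ref{lem:marks}(2), fix a twisting element $\tau$ of finite order in the normalizer of $G$. Let $\Gamma$ be the reductive group generated by $G$ and $\tau$. Let $A=k[V]^G$, and let $\pi\colon V\to\spec A$ be the quotient map. The group $\GG_m$ acts on $V$ by scalars.
\end{notation}

\subsection{Consequences of minimality}

Call a prime divisor of $V$ \emph{contracted} if its image under $\pi$ has codimension at least $2$.

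\begin{lemma}\label{lem:minimal}
\
\begin{enumerate}
\item The general fiber of $\pi$ is a closed orbit with trivial stabilizer. In particular, $k(V)^G$ is the fraction field of $A$.
\item No prime divisor of $V$ is contracted.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $P\subseteq G$ be a principal isotropy group, that is, the stabilizer of a point on the closed orbit in a general fiber. By \cite[\S4]{LR}, restriction is an isomorphism $k[V]^G\to k[V^P]^{N_G(P)}$. The group $\tau P\tau^{-1}$ is also a principal isotropy group, so some element of $G\tau$ normalizes $P$. Hence $V^P$, with the image of the reductive group $N_G(P)$, is a symmetric presentation. By minimality $V^P=V$, so $P$ is trivial. A general fiber therefore contains a closed free orbit. It contains no other orbit, since any other would have larger dimension.

(2) Contracted divisors lie in the proper closed subset where the fibers of $\pi$ have dimension greater than $\dim G$, so there are finitely many. Suppose there is at least one, and let $U\subseteq V$ be the complement of their union. This union is stable under $\Gamma$ and $\GG_m$, so $U$ is an affine $\Gamma$-variety and $0\notin U$.

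By (1), any $f\in k[U]^G$ is a rational function on $\spec A$. Since $\pi$ is surjective, each prime divisor of $\spec A$ is dominated by a prime divisor of $V$, which necessarily meets $U$. So $f$ has no poles, and $k[U]^G=A$ by normality.

Let $Gv$ be the unique closed $G$-orbit of $U$ over $\pi(0)$. It is $\Gamma$-stable, so the stabilizer $\Gamma_v$ meets $G\tau$. It is not finite, because $\{0\}$ is the only closed orbit of $V$ over $\pi(0)$. Let $N=T_vV/T_v(Gv)$. Apply Luna's slice theorem \cite{Luna} to the action of $\Gamma$ on $U$ at $v$, and take $G$-invariants. Since $\Gamma=G\Gamma_v$, this gives a $\Gamma_v$-equivariant isomorphism between $R$ and the completion of $k[N]^{G_v}$. So $N$, with the image of $G_v$, is a symmetric presentation of smaller dimension. This is a contradiction.
\end{proof}

Next we replace the formal isomorphism by a graded one.

\begin{lemma}\label{lem:graded}
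There are homogeneous elements $a,b,x,y\in A$ which identify $A$ with $k[Y]$, such that
\[
\deg x=\deg y=d,\qquad\deg a=\deg b=9d
\]
for some $d$. Moreover, $\tau$ interchanges the lines $ka$ and $kb$, and cyclically permutes the lines $kw_1,kw_2,kw_3$.
\end{lemma}
\begin{proof}
Choose a graded $\tau$-stable complement $W$ to $A_+^2$ in the irrelevant ideal $A_+$. Then $\dim W=4$ and $A=(\sym W)/(F)$, where $F$ is weighted homogeneous and $\tau F\in kF$.

The quadratic part of $F$ defines the tangent cone. It is therefore a product $ab$ of two independent elements of $W$, which are homogeneous because their product is. Since $\tau$ interchanges $ka$ and $kb$, they have the same degree. Let $x,y$ be a homogeneous basis of a graded $\tau$-stable complement to $\langle a,b\rangle$ in $W$. By degree,
\[
F=ab+aF_1+bF_2+F_0,\qquad F_0,F_1,F_2\in k[x,y].
\]
Replace $a$ by $a+F_2$ and $b$ by $b+F_1$. Comparing terms in $\tau F\in kF$ shows that $\tau$ still interchanges $ka$ and $kb$. Now $F=ab-\Psi(x,y)$, where $\Psi$ has order at least $3$.

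The Tjurina algebra $k[[x,y]]/(\Psi,\Psi_x,\Psi_y)$ depends only on $R$. So, after an automorphism of $k[[x,y]]$, the ideal $(\Psi,\Psi_x,\Psi_y)$ is the corresponding ideal for $(x^3-y^3)^6$. The order of this ideal shows that $\Psi$ has order $18$. The greatest common divisor of its elements shows that $\Psi$ is divisible by the sixth power of a product of three smooth, pairwise transverse branches. Hence the lowest order part of $\Psi$ is the sixth power of a squarefree cubic form.

This cubic is weighted homogeneous and has at least two terms, so $\deg x=\deg y$. Therefore $\Psi$ equals its lowest order part, and a linear change of $x,y$ makes it $(x^3-y^3)^6$. Finally, $\tau$ preserves $\langle x,y\rangle$ and is twisting, so it permutes the lines $kw_i$ cyclically.
\end{proof}

From now on we identify $\spec A$ with $Y$. Note that $\tau^3$ acts on $\langle x,y\rangle$ by a scalar, since it fixes three lines.

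\subsection{Multiplicities over horizontal divisors}

The smooth locus of $Y$ is $\{a\neq0\}\cup\{b\neq0\}$. By Lemma \ref{lem:minimal}(2), its preimage in $V$ has complement of codimension at least $2$. So every Weil divisor $D$ on $Y$ has a pullback $\pi^*D$, and pullback is compatible with divisors of functions. Put
\[
P_i=\{a=w_i=0\},\qquad P_i'=\{b=w_i=0\}.
\]
Then $\divi(w_i)=P_i+P_i'$, and $\tau^3$ interchanges $P_i$ and $P_i'$. Hence
\begin{equation}\label{eq:half}
\deg\pi^*P_i=d/2.
\end{equation}
Call a prime divisor of $Y$ \emph{horizontal} if it is $\GG_m$-stable and dominates $\PP^1$ under the rational map $(x:y)$.

\begin{lemma}\label{lem:reduced}
If $D$ is horizontal, then some component of $\pi^*D$ has multiplicity $1$.
\end{lemma}
\begin{proof}
The open set $\{a\neq0\}$ of $Y$ is $\spec k[x,y,a^{\pm1}]$, and its complement is $P_1\cup P_2\cup P_3$. On this open set, $D$ is cut out by an irreducible weighted homogeneous polynomial $\Theta(x,y,a)$, which involves $a$ and is not divisible by $a$. Thus $\deg\Theta\geq9d$, and
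\[
\divi(\Theta)=D+\textstyle\sum_i n_iP_i
\]
for some integers $n_i\geq0$.

Substituting $a=(w_1w_2w_3)^6/b$ turns $\Theta$ into a Laurent polynomial in $b$ with constant coefficient $\Theta(x,y,0)\neq0$. The integer $n_i$ is the least order of vanishing of its coefficients along $w_i=0$. So $\prod w_i^{n_i}$ divides $\Theta(x,y,0)$, which gives $d\sum n_i\leq\deg\Theta$. By \eqref{eq:half},
\begin{equation}\label{eq:lower}
\deg\pi^*D=\deg\Theta-\tfrac d2\textstyle\sum_i n_i\geq\tfrac12\deg\Theta\geq\tfrac92d.
\end{equation}

The form
\[
\omega=\mathrm dx\wedge\mathrm dy\wedge\frac{\mathrm da}{a}=-\,\mathrm dx\wedge\mathrm dy\wedge\frac{\mathrm db}{b}
\]
is regular on the smooth locus of $Y$. So $\pi^*\omega$ extends to a non-zero polynomial $3$-form on $V$. It has weight $2d$, so its coefficients are homogeneous of degree $2d-3$.

Write $\pi^*D=\sum n_EE$. Near the generic point of $D$, we have $\omega=\mathrm d\Theta\wedge\omega'$ with $\omega'$ regular. So $\pi^*\omega$ vanishes to order at least $n_E-1$ along $E$. If every $n_E$ were at least $2$, we would get
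\[
\tfrac12\deg\pi^*D\leq\textstyle\sum_E(n_E-1)\deg E\leq2d-3.
\]
This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{The invariants of the identity component}

Put $u=y/x$ and $s=a/x^9$, and consider the fields
\[
K_0=k(V)^{G\times\GG_m}=k(u,s),\qquad K_1=k(V)^{G^0\times\GG_m}.
\]
The extension $K_1/K_0$ is finite and Galois, and $G$ surjects onto its Galois group.

Let $L$ be the algebraic closure of $k(u)$ in $k(V)$. A connected group fixing $k(u)$ also fixes $L$, so $L\subseteq K_1$. Since $L^G=L\cap K_0=k(u)$, the extension $L/k(u)$ is Galois, and $G$ surjects onto its Galois group as well. Let $C\to\PP^1$ be the corresponding cover of smooth projective curves. Since $V$ dominates $C$, the curve $C$ is rational. The group $\Gamma$ preserves all of these fields.

Horizontal divisors of $Y$ correspond to the places of $K_0/k(u)$ other than $s=0$ and $s=\infty$. We call these places, and the places of $K_1$ above them, \emph{horizontal} too.

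\begin{lemma}\label{lem:kummer}
\
\begin{enumerate}
\item For each horizontal place $\p$ of $K_1$, there is a $G^0$-stable prime divisor $E\subseteq V$ such that $\ord_E$ restricts on $K_1$ to a positive multiple of $\ord_\p$.
\item We have $K_1=L(z)$, where $s=\nu z^n$ for some $\nu\in L^\times$ and $n\geq1$. The horizontal places of $K_1$ are the closed points of $\spec L[z^{\pm1}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be a horizontal divisor, with equation $\Theta$ as above. The function $\Theta/x^{\deg\Theta/d}$ is a uniformizer both for $D$ and for the corresponding place of $K_0$. So a component $E$ of $\pi^*D$ induces a place of $K_1$ above that place, whose ramification index divides $n_E$. Each such $E$ is $G^0$-stable. The group $G$ permutes transitively the places of $K_1$ above a given place of $K_0$, so all of them arise in this way. This proves (1). By Lemma \ref{lem:reduced} and transitivity, all of them are unramified over $K_0$.

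Since $L$ is algebraically closed in $K_1$, the field $K_1$ is the function field of a geometrically integral smooth projective curve over $L$. The function $s$ maps this curve to $\PP^1_L$, and the map is \'etale over $\GG_m$. In characteristic zero, such a curve has genus zero and has exactly one geometric point over each of $0$ and $\infty$. These two points are therefore $L$-rational. Choose $z$ whose divisor is their difference. Then $K_1=L(z)$, and $s/z^n$ has no zeros or poles, where $n$ is the degree of the map.
\end{proof}

Let $\A$ be the set of elements of $\Gamma$ which fix $L$ pointwise and interchange $ka$ and $kb$. It is non-empty: $\tau^3$ fixes $u$, so it agrees on $L$ with some $g\in G$, and then $g^{-1}\tau^3\in\A$. The set $\A$ is stable under conjugation by $\Gamma$ and under multiplication by $G^0$. Each element of $\A$ acts on $\langle x,y\rangle$ by a scalar, and so interchanges $P_i$ and $P_i'$.

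\begin{lemma}\label{lem:Delta}
For $\alpha\in\A$, the function $c_\alpha=z\,\alpha(z)$ lies in $L^\times$. The set $\Delta\subseteq C$ of points where $c_\alpha$ has odd order is independent of $\alpha$ and is stable under $\tau$.
\end{lemma}
\begin{proof}
The product $\nu^2c_\alpha^n=s\,\alpha(s)$ is a constant multiple of $ab/x^{18}=(1-u^3)^6$. So $c_\alpha$ is algebraic over $L$, and hence lies in $L$. The same equation shows that its divisor does not depend on $\alpha$.

Similarly $s\,\tau(s)\in k(u)$, so $\kappa=z\,\tau(z)$ lies in $L^\times$. Putting $\alpha'=\tau\alpha\tau^{-1}\in\A$, we find
\[
\tau(c_\alpha)=\tau(z)\cdot\alpha'(\tau(z))=\frac{\kappa}{z}\cdot\frac{\kappa}{\alpha'(z)}=\frac{\kappa^2}{c_{\alpha'}}.
\]
Thus $\Delta$ is $\tau$-stable.
\end{proof}

\subsection{Twisted Coxeter elements}

We now choose a convenient element of $\A$. The construction is Springer's \cite[\S7]{Spr}, and we include the short argument. For a maximal torus $S\subseteq G^0$, we regard the character group $X^*(G^0)$ as the subgroup of $X^*(S)$ orthogonal to all coroots.

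\begin{lemma}\label{lem:coxeter}
There is a semisimple element $\alpha\in\A$, normalizing a maximal torus $S\subseteq G^0$, with the following property. Every $\chi\in X^*(G^0)$ which is trivial on the centralizer $S^\alpha$ of $\alpha$ in $S$ has the form $\lambda-\alpha(\lambda)$ with $\lambda\in X^*(G^0)$.
\end{lemma}
\begin{proof}
Multiplying by an element of $G^0$, we can find an element of $\A$ which normalizes $S$ and a Borel subgroup containing $S$. Let $\theta$ be its action on $X^*(S)$, which permutes the simple roots. Choose one simple root from each $\theta$-orbit, say $\beta_1,\dots,\beta_r$, and let $w$ be the product of the corresponding reflections. Multiplying by a representative of $w$, we obtain $\alpha\in\A$ acting on $X^*(S)$ by $w\theta$. A power of $\alpha$ lies in $S$, so $\alpha$ is semisimple.

We claim that $w\theta$ fixes no non-zero vector $v$ in the span of the roots. If $w\theta v=v$, then $\theta v-v=w^{-1}v-v$ is a combination of $\beta_1,\dots,\beta_r$. But the coefficients of $\theta v-v$ sum to zero on each $\theta$-orbit of simple roots. Hence $\theta v=v$ and $wv=v$. Since the $\beta_i$ are independent, $wv=v$ forces $\langle v,\beta_i^\vee\rangle=0$ for all $i$. By $\theta$-invariance, $v$ is orthogonal to every simple coroot, so $v=0$.

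The group $S^\alpha$ is the kernel of the endomorphism $1-\alpha$ of $S$. So a character $\chi$ which is trivial on $S^\alpha$ equals $\lambda-\alpha(\lambda)$ for some $\lambda\in X^*(S)$. The space $X^*(S)_\QQ$ is the $\alpha$-equivariant direct sum of $X^*(G^0)_\QQ$ and the span of the roots. If $\chi\in X^*(G^0)$, then the component of $\lambda$ in the span of the roots is fixed by $\alpha$. It vanishes by the claim, so $\lambda\in X^*(G^0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Fix $\alpha$ and $S$ as in Lemma \ref{lem:coxeter}, and write $c=c_\alpha$. For $i=1,2,3$, choose a point $p_i\in C$ lying over the point $w_i=0$ of $\PP^1$. Since $\tau$ permutes these three points of $\PP^1$ cyclically, the $\tau$-orbit of $p_i$ has at least three elements. We will show that $\Delta=\{p_i,p_j\}$ for some $i\neq j$, contradicting Lemma \ref{lem:Delta}.

\medskip\noindent
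\textbf{(1: factor three members of a pencil)}
Write $L=k(f_0/f_1)$, with $f_0,f_1\in k[V]$ coprime. Since $f_0/f_1$ is invariant under $G^0\times\GG_m$, the polynomials $f_0$ and $f_1$ are semi-invariants of the same weight. In particular, they are homogeneous of the same positive degree.

Each $p\in C$ determines a member $\ell_p$ of the pencil $\langle f_0,f_1\rangle$ up to a scalar, in such a way that $\ell_p/\ell_{p'}$ has divisor $p-p'$ on $C$. Distinct members are coprime. So a prime divisor $E\subseteq V$ occurs in $\divi(\ell_p)$ with multiplicity $m>0$ exactly when $\ord_E$ restricts on $L$ to $m\cdot\ord_p$. Since $\alpha$ fixes $L$, it preserves $\divi(\ell_p)$.

Put $\ell_i=\ell_{p_i}$. The function $w_i$ vanishes on every component of $\divi(\ell_i)$. By Lemma \ref{lem:minimal}(2), each component therefore dominates exactly one of $P_i$ and $P_i'$. Let $h_i$ be an equation for the part of $\divi(\ell_i)$ lying over $P_i$. As $\alpha$ interchanges $P_i$ and $P_i'$, we may rescale $\ell_i$ so that
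\begin{equation}\label{eq:norm}
\ell_i=h_i\,\alpha(h_i).
\end{equation}
The connected group $G^0\times\GG_m$ preserves each component of $\divi(\ell_i)$. So $h_i$ is homogeneous, and it is a $G^0$-semi-invariant of some weight $\chi_i$.

\medskip\noindent
\textbf{(2: compare leading monomials)}
Choose linear coordinates on $V$ which are simultaneous eigenvectors for $\alpha$ and $S^\alpha$. Let $\lm(h)$ denote the lexicographically leading monomial of a polynomial $h$. Since $\alpha$ only rescales monomials, \eqref{eq:norm} gives
\[
\lm(\ell_i)=\lm(h_i)^2.
\]
The three polynomials $\ell_i$ are pairwise independent and lie in a two-dimensional space. They therefore satisfy a linear relation with all coefficients non-zero, so the largest of their leading monomials occurs at least twice. Hence $\lm(h_i)=\lm(h_j)$ for some $i\neq j$.

It follows that $h_i$ and $h_j$ have the same degree, and that $\chi_i-\chi_j$ is trivial on $S^\alpha$. By Lemma \ref{lem:coxeter}, $\chi_i-\chi_j=\lambda-\alpha(\lambda)$ for some $\lambda\in X^*(G^0)$.

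By Lemma \ref{lem:minimal}(1), $V$ contains a closed free $G^0$-orbit, so $k[V]$ surjects equivariantly onto $k[G^0]$. By complete reducibility, there is a non-zero semi-invariant $\psi\in k[V]$ of weight $\lambda$, which we may take to be homogeneous. Then
\begin{equation}\label{eq:rho}
\frac{h_i}{h_j}=\rho\cdot\frac{\psi}{\alpha(\psi)}\qquad\text{with }\rho\in K_1^\times,
\end{equation}
because the function $\rho$ defined by this equation has weight zero and degree zero.

\medskip\noindent
\textbf{(3: determine $\rho$)}
Fix an even integer $M>0$ with $\alpha^M\in G^0$. For a $G^0$-stable prime divisor $E\subseteq V$, put
\[
v_E=\sum_{m=0}^{M-1}\ord_{\alpha^mE}.
\]
This is an $\alpha$-invariant homomorphism $k(V)^\times\to\ZZ$.

Let $\p$ be a horizontal place of $K_1$, and choose $E$ as in Lemma \ref{lem:kummer}(1). The valuations $\ord_{\alpha^mE}$ are trivial on $L$, so they vanish on $h_i$ and $h_j$. By \eqref{eq:rho}, $v_E(\rho)=0$. Now $\alpha$ acts on $K_1=L(z)$ as the involution $z\mapsto c/z$. So $v_E$ restricts on $K_1$ to a positive multiple of $\ord_\p+\ord_{\alpha\p}$, and we conclude that
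\[
\ord_\p(\rho)+\ord_{\alpha\p}(\rho)=0.
\]
In particular, $\ord_\p(\rho)=0$ whenever $\alpha\p=\p$.

The divisor of $\rho$ on $\spec L[z^{\pm1}]$ therefore has the form $\delta-\alpha\delta$. Since $L[z^{\pm1}]$ is a principal ideal domain, $\delta$ is the divisor of some $\rho_0\in K_1^\times$. Thus $\rho=\mu z^l\rho_0/\alpha(\rho_0)$ for some $\mu\in L^\times$ and $l\in\ZZ$. Substituting into \eqref{eq:rho} gives
\begin{equation}\label{eq:final}
\frac{h_i}{h_j}=\mu z^l\cdot\frac{\rho_0\psi}{\alpha(\rho_0\psi)}.
\end{equation}

\medskip\noindent
\textbf{(4: compute $\Delta$)}
Let $p$ be any point of $C$, and let $E$ be a component of $\divi(\ell_p)$. Then $E$ is $G^0$-stable, and $v_E$ restricts on $L$ to a positive multiple of $\ord_p$. By $\alpha$-invariance and \eqref{eq:norm},
\[
2v_E(h_i/h_j)=v_E(\ell_i/\ell_j),\qquad 2v_E(z)=v_E(c).
\]
Applying $2v_E$ to \eqref{eq:final} therefore gives
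\[
\ord_p(\ell_i/\ell_j)=2\ord_p(\mu)+l\ord_p(c).
\]
Since $p$ was arbitrary, we obtain an equality of divisors on $C$:
\[
p_i-p_j=2\divi(\mu)+l\divi(c).
\]
Reducing modulo $2$ shows that $l$ is odd and that $\Delta=\{p_i,p_j\}$. This is the required contradiction.\qed

\end{document}
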